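\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\Ut}{\tilde U}
\newcommand{\gt}{\tilde g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Automorphisms of surfaces of Hessian type]{The ideal cube and automorphisms of all Enriques and Coble surfaces of Hessian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the Hessian of a cubic surface is birational to a K3 surface, the quotient of that K3 surface by the Steinerian involution is an Enriques or Coble surface $S$. We give generators and defining relations for $\Aut(S)$ for every such cubic surface, in every characteristic other than $2$ and $3$. Allcock and Dolgachev did this for the pentahedral parameters $(1,1,1,1,t)$ and asked about arbitrary parameters. Our result covers these, and also the cubic surfaces that have no Sylvester pentahedron. As an application we find a two-parameter family of Coble surfaces with irreducible boundary curve $C$, for whose very general member $\Aut(S)\to\Aut(C)$ is injective. The proof uses the reflection group of the regular ideal cube.
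\end{abstract}

\maketitle

\section{Introduction}

Given nonzero scalars $\lambda=(\lambda_0,\dots,\lambda_4)$, let $G(\lambda)$ be the group with one generator $g_{ab}$ for each pair $\{a,b\}$ with $\lambda_a\ne\lambda_b$, and relations
\[
g_{ab}^2=1,\qquad (g_{ab}g_{cd})^2=1,\qquad (g_{ab}g_{ac}g_{bc})^2=1.
\]
Here distinct letters denote distinct indices, and a relation is imposed whenever its generators exist. Let $A(\lambda)\subset\frakS_5$ be the stabilizer of $(\lambda_0:\cdots:\lambda_4)$. For $\lambda=(1,1,1,1,t)$ with $t\neq1$, the group $G(\lambda)\rtimes A(\lambda)$ is $(\Z/2)^{*4}\rtimes\frakS_4$. Allcock and Dolgachev \cite{AD} proved that this is the automorphism group of the Enriques or Coble surface $S$ obtained from the Hessian of the cubic surface with these pentahedral parameters. In this article we prove the following.

\begin{enumerate}
\item For every Sylvester nondegenerate cubic surface, smooth or not, $\Aut(S)=G(\lambda)\rtimes A(\lambda)$. The ten projection involutions generate $\Aut(S)$ except when $\lambda$ consists, up to scale, of five distinct fifth roots of unity (Corollary~\ref{CorSylvester}).
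\item The Sylvester hypothesis can be removed. The Hessian is birational to a K3 surface exactly when the cubic surface is non-cyclic with at most ordinary nodes (Theorem~\ref{ThmForms}), and we give a presentation of $\Aut(S)$ in every such case (Theorem~\ref{ThmMain}).
\item The abstract surface $S$ determines the cubic surface (Corollary~\ref{CorTorelli}).
\item Over $\bbC$, the group $\Aut(S)$ acts faithfully on the irreducible boundary curve for the very general member of a two-parameter family of these Coble surfaces (Theorem~\ref{ThmFaithful}). For some others it acts faithfully as a cocompact reflection group of the hyperbolic plane (Theorem~\ref{ThmFuchsian}).
\end{enumerate}

The first statement answers the question in \cite[Remark~4.5]{AD}. Shimada \cite{Sh} had found the presentation for a general complex cubic surface. Brandhorst and Shimada \cite{BS} later computed, by machine, generators of the image of $\Aut(S)$ in the orthogonal group of $\Num(S)$ for the generic members of many families of complex Enriques surfaces, including families with root type containing $E_6$. Our computation of $\Aut(S)$ needs no genericity, includes the Coble surfaces, and is done by hand. The other known cases are listed in Remark~\ref{RkEarlier}.

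The last statement concerns Coble's problem of finding the kernel and image of the restriction of $\Aut(S)$ to the boundary curve; see \cite{OY,Pi} for other work on it. Injectivity was proved in \cite{AD} for the single surface with $t=\frac1{16}$.

Our strategy is as follows. Each $S$ contains ten $(-2)$-curves forming a basis of the orthogonal complement of the boundary. Each vector of the dual basis is either rationally effective or negated by an explicit involution. As in \cite{AD}, this describes the nef cone. The new step is an inequality showing that the class of degree $1$ on the ten curves is characterized, up to these involutions, by having the least possible self-intersection. This replaces the analysis of cusps in \cite{AD} and does not depend on the parameters.

\section{Enriques and Coble surfaces of Hessian type}\label{SecSurfaces}

The ground field $\Bbbk$ is algebraically closed, of characteristic $\neq2,3$. For a cubic form $F$ on $\bbP^3$, write $Q_p=\partial_pF$ for the polar quadric of a point $p$. The Hessian $H$ is defined by $\det Q_p=0$, and the Steinerian involution $\sigma$ sends $p\in H$ to the vertex of $Q_p$. The cubic surface is \emph{cyclic} if $F=x_0^3+T(x_1,x_2,x_3)$ in some coordinates. We call the following forms the \emph{first}, \emph{second} and \emph{third kinds}:
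\begin{align*}
F&=\textstyle\sum_{a=0}^4\lambda_ay_a^3\quad\text{on the hyperplane }\sum_{a=0}^4y_a=0,\\
F&=\textstyle\sum_{k=1}^3m_k(x_k^3-3x_0^2x_k)-m_0x_0^3,\\
F&=\textstyle\sum_{k=1}^2m_k(x_k^3-3x_0^2x_k)-m_0x_0^3-3x_0x_3^2.
\end{align*}
All parameters are nonzero, except possibly $m_0$. For each kind we describe a K3 model $X$ of $H$ and twenty smooth rational curves on it.

\smallskip\noindent\emph{First kind.} These are the Sylvester nondegenerate forms, treated in \cite[\S2]{AD}. The Hessian is $\sum y_a=\sum1/\lambda_ay_a=0$, and $\sigma(y)_a=1/\lambda_ay_a$. The twenty curves are the lines $L_{ab}$ given by $y_a=y_b=0$, and the exceptional curves $E_{ab}$ over the nodes $P_{ab}$ at which the other three coordinates vanish. The involution $\sigma$ exchanges $L_{ab}$ and $E_{ab}$. The divisor of $y_a$ on $X$ is $\sum_bL_{ab}+\sum_{b,c\ne a}E_{bc}$.

\smallskip
For the other two kinds put $u_k=x_k/x_0$ and
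\[
f=m_0+\textstyle\sum_km_k(u_k+u_k^{-1}),
\]
with $k=1,2,3$ or $k=1,2$ respectively. The twenty curves will be all the curves of $X$ along which some $u_k$ has a zero or pole. We write $\Ut_w$ for the one along which the $u_k$ have orders $w_k$.

\smallskip\noindent\emph{Second kind.} Up to a constant the Hessian determinant is $x_0^4u_1u_2u_3f$, and $\sigma$ inverts each $u_k$. The closure of $\{f=0\}$ in $(\bbP^1)^3$ has degree $(2,2,2)$. Outside the torus it consists of the twelve lines on which two coordinates lie in $\{0,\infty\}$. It is smooth along them, except for ordinary nodes at the eight points of $\{0,\infty\}^3$; the tangent cone at the origin is $m_1u_2u_3+m_2u_1u_3+m_3u_1u_2=0$. So $w$ ranges over the vectors in $\{0,\pm1\}^3$ with at least two nonzero entries. The dual graph of the $\Ut_w$ is a cube with subdivided edges.

\smallskip\noindent\emph{Third kind.} Put $z=x_3/x_0$. Up to a constant the Hessian determinant is $x_0^4u_1u_2(f-z^2)$, and $\sigma(u_1,u_2,z)=(u_1^{-1},u_2^{-1},-z)$. The double cover $z^2=f$ of $(\bbP^1)^2$ is branched along the four lines $u_k=0,\infty$ and the $(2,2)$-curve $f=0$. This curve meets the lines only at the four corners, which are ordinary triple points of the branch locus.

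Blow up the corner $u_1=u_2=0$, and then the three points where the exceptional curve meets the three branches. Along the four exceptional curves $(u_1,u_2)$ has orders $(1,1)$, $(2,1)$, $(1,2)$, $(1,1)$, and $f$ has orders $-1,-2,-2,0$. So the first is a branch curve, and each of the others meets the branch locus twice. On the last one $f$ is nonconstant. Hence $w$ ranges over the sixteen lattice points on the boundary of $[-2,2]^2$ and the four points $(\pm1,\pm1)$. The dual graph is a $16$-cycle with a tail at each corner.

\smallskip
For the second and third kinds, the remaining singular points are the solutions of $f=0$ with all $u_k=\pm1$ (and $z=0$). They are ordinary nodes, so the minimal resolution $X$ is a K3 surface. These nodes are the fixed points of $\sigma$ on the affine model, and $\sigma$ negates their tangent spaces. Also, $\sigma$ exchanges the disjoint curves $\Ut_w$ and $\Ut_{-w}$.

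Thus for every kind the fixed locus of $\sigma$ on $X$ consists of $\nu\geq0$ disjoint $(-2)$-curves that miss the twenty curves. As shown in \cite[Lemma~2.2 and the proof of Lemma~2.3]{AD}, this implies that $S=X/\langle\sigma\rangle$ is an Enriques surface if $\nu=0$. Otherwise it is a Coble surface of Picard number $10+\nu$, and the branch curve $C_1+\dots+C_\nu$, called the \emph{boundary}, is the only member of $|-2K_S|$. We say that $S$ is of \emph{Hessian type}. The double cover $X\to S$ is defined by the section of $-2K_S$, which is unique up to scale. So isomorphisms between such surfaces lift to the covers and commute with $\sigma$.

The three kinds exhaust the possibilities. For smooth complex cubic surfaces this goes back to Rodenberg and Segre; see \cite[\S5]{DvG}, where the two dual graphs above also appear.

\begin{thm}\label{ThmForms}
The following are equivalent.
\begin{enumerate}
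\item[(a)] $H$ is an integral quartic surface birational to a K3 surface.
\item[(b)] The cubic surface is not cyclic and has at most ordinary nodes.
\item[(c)] In suitable coordinates $F$ is of one of the three kinds.
\end{enumerate}
\end{thm}

\begin{proof}
We have seen that (c) implies (a). A point $p$ is singular on the cubic surface exactly when $p\in\ker Q_p$, and then $Q_p$ is the tangent cone. If $Q_p=L^2$ with $L(p)\neq0$, then $\partial_p$ kills $F-L^3/3L(p)$, so the surface is cyclic. Conversely, a cyclic surface has a polar quadric of rank $1$. So (b) is equivalent to
\begin{equation}\label{EqRank}
\text{every $Q_p$ has rank $\geq2$, and has rank $3$ if $p\in\ker Q_p$.}
\end{equation}

If $Q_p$ has rank $\leq1$, then $H$ has multiplicity $\geq3$ at $p$. If it has rank $2$ and kernel $K$, then the quadratic term of $\det Q_x$ at $p$ is a multiple of $\det(Q_x|_K)$. This vanishes when $p\in K$, because $p$ is then in the kernel of every $Q_x|_K$. An integral quartic with a point of multiplicity $\geq3$ is rational or a cone. So (a) implies \eqref{EqRank}.

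Now assume \eqref{EqRank}. Call $F$ \emph{split} if $F=\sum_{k=1}^3B_k(x_0,x_k)$ in some coordinates. Then each $\partial_kB_k$ has rank $2$, so a substitution $x_k\mapsto ax_k+bx_0$ makes it $3m_k(x_k^2-x_0^2)$ or $-6x_0x_k$. If the latter occurred for two indices, say $2$ and $3$, then $(0:0:1:\sqrt{-1})$ would violate \eqref{EqRank}. So a split form is of the second or third kind.

Quadrics of rank $\leq2$ have codimension $3$, so some $Q_p$ has rank $2$. Choose a basis with $e_0=p$ and $\ker Q_p=\langle e_2,e_3\rangle$. Then $F=B(x_0,x_1)+T(x_1,x_2,x_3)$. Consider
\[
\phi:\Sym^2\langle\partial_2,\partial_3\rangle\to\langle x_1,x_2,x_3\rangle,\qquad D\mapsto DT.
\]
If $\phi$ has a kernel, we may suppose that $\partial_2\partial_3F=0$ or $\partial_3^2F=0$. In the first case $F$ is split, and in the second $e_3$ violates \eqref{EqRank}.

So suppose $\phi$ is bijective. Then $T$ is killed by two operators $\partial_1\partial_k-D_k$, where $k=2,3$ and $D_k\in\Sym^2\langle\partial_2,\partial_3\rangle$. They define conics in the plane of linear forms in $x_1,x_2,x_3$, meeting transversally at $[x_1]$. If the conics had a common component, they would be $(\partial_1-\ell)\partial_k$ with $\ell\in\langle\partial_2,\partial_3\rangle$. Then $\partial_1-\ell$ would kill the image of $\phi$, which is absurd. So they generate the ideal of a scheme $\{[x_1]\}\sqcup Z$, with $Z$ of length $3$.

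Since this ideal kills $T$, the form $T$ lies in the span of the image of this scheme under $L\mapsto L^3$. After moving a multiple of $x_1^3$ from $T$ to $B$, we may suppose that $T$ lies in the span of the image of $Z$. According as $Z$ has three, two or one points,
\[
T=L^3+M^3+N^3,\qquad L^2N+M^3\qquad\text{or}\qquad L^2N+LM^2
\]
for some linear forms, possibly dependent or zero. Also $B=L_0^3+L_1^3$ or $L_0^2L_1$. This leaves three cases.

If $F$ is a sum of five cubes, then any four of the linear forms are independent, since a common zero would have polar quadric of rank $\leq1$. So $F$ is of the first kind. If $F=L^2N+M_1^3+M_2^3+R$ with $R=M_3^3$ or $LM_3^2$, then $L,M_1,M_2,M_3$ are independent for the same reason, and $F$ is split. Finally, if $F=L_0^2L_1+L^2N+R$ with $R=M^3$ or $LM^2$, then a common zero of $L_0,L,M$ violates \eqref{EqRank}.
\end{proof}

Let $\Lambda_\R$ be the orthogonal complement of $C_1,\dots,C_\nu$ in $\Num(S)\otimes\R$. It has dimension $10$, is invariant under $\Aut(S)$, and contains every $(-2)$-curve by adjunction. The twenty curves descend to ten $(-2)$-curves $U_i$ on $S$. We now name them and exhibit classes $\alpha_i$ with
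\begin{equation}\label{EqDual}
\alpha_i\cdot U_i=2,\qquad \alpha_i\cdot U_j=0\quad(j\neq i).
\end{equation}
These equations can be read off from the dual graphs. They show that the $U_i$ form a basis of $\Lambda_\R$.

For the first kind, $U_{ab}$ is the image of $L_{ab}$. It meets $U_{cd}$ when the two pairs are disjoint, so the dual graph is the Petersen graph. We have
\[
\alpha_{ab}=\tfrac12(U_{ac}+U_{ad}+U_{ae}+U_{bc}+U_{bd}+U_{be})-U_{ab}.
\]

For the second kind, put
\[
v_0=(1,1,1),\quad v_1=(1,-1,-1),\quad v_2=(-1,1,-1),\quad v_3=(-1,-1,1)
\]
and $v_{ab}=\pm\frac12(v_a-v_b)$. Let $U_i$ be the image of $\Ut_{\pm v_i}$. The dual graph is a tetrahedron with subdivided edges, in which $U_{ab}$ joins $U_a$ to $U_b$. We have
\begin{align*}
\alpha_a&=U_b+U_c+U_d+U_{bc}+U_{bd}+U_{cd}-U_a,\\
\alpha_{ab}&=U_c+U_d+U_{cd}+\tfrac12(U_{ac}+U_{ad}+U_{bc}+U_{bd})-U_{ab}.
\end{align*}

For the third kind, put $v_\pm=(1,\pm1)$ and let $U_\pm$ be the image of $\Ut_{v_\pm}$. The other curves form a cycle $U_0,\dots,U_7$, with $U_+$ attached to $U_0$ and $U_-$ to $U_4$. Up to symmetry,
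\begin{align*}
\alpha_0&=U_1+2U_2+3U_3+4U_4+3U_5+2U_6+U_7+2U_-,\\
\alpha_1&=\tfrac12(U_++2U_0+3U_7+4U_6+5U_5+6U_4+4U_3+2U_2+3U_-),\\
\alpha_2&=U_++U_-+U_1+U_3+2(U_4+U_5+U_6+U_7+U_0),\\
\alpha_+&=\tfrac12\alpha_0-U_+.
\end{align*}

Let $J$ be the set of all ten indices for the first two kinds, and $\{+,-\}$ for the third. Note that $\alpha_i\cdot\alpha_j$ is twice the coefficient of $U_j$ in $\alpha_i$. So $\alpha_i^2=-2$ for $i\in J$, and for distinct $i,j\in J$
\begin{equation}\label{EqProducts}
\alpha_i\cdot\alpha_j=
\begin{cases}
1&\text{for }\{ab,ac\},\\
0&\text{for }\{ab,cd\}\text{ (first kind) and }\{a,ab\}\text{ (second kind)},\\
2&\text{otherwise.}
\end{cases}
\end{equation}
For $i\in J$ let $s_i(x)=x+(x\cdot\alpha_i)\alpha_i$ be the reflection in $\alpha_i$. We also define a symmetry $t_i$ of the dual graph, and hence of $\Lambda_\R$, that fixes $i$. Namely, $t_{ab}$ is the transposition $(ab)$, $t_a$ is the identity, and $t_\pm$ sends $U_k$ to $U_{-k}$ for $k\in\Z/8$.

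We call the following indices \emph{interior}, and all others \emph{exterior}.
\begin{itemize}
\item First kind: $ab$, if $\lambda_a\neq\lambda_b$.
\item Second kind: $0,1,2,3$, if $m_0\neq0$; and for $1\leq k<l\leq3$, the pair $kl$ and its complementary pair, if $m_k^2\neq m_l^2$.
\item Third kind: $+$ and $-$, if $m_1^2\ne m_2^2$.
\end{itemize}

For each interior index we define an involution $\gt_i$ of $X$ that commutes with $\sigma$, and write $g_i$ for the induced automorphism of $S$. For the first kind, $\gt_{ab}$ is the deck transformation of the projection from $P_{ab}$. For the other kinds put $v=v_i$, and let $f_\pm$ be the sum of the terms $m_ku_k^{\pm v_k}$ of $f$ with $v_k\neq0$, where $v_k$ here means the $k$th entry of $v$. Then $\gt_i$ is the substitution
\begin{equation}\label{EqInvolution}
u_k\mapsto(f_-/f_+)^{v_k}u_k,\qquad z\mapsto z.
\end{equation}
It exchanges $f_+$ and $f_-$, so it is an involution preserving $f$. It commutes with $\sigma$ because $\sigma$ also exchanges $f_+$ and $f_-$.

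\begin{lem}\label{LemWalls}
If $i$ is interior, then $g_i$ acts on $\Lambda_\R$ as $s_it_i$. If $i$ is exterior, then $\alpha_i$ is the class of an effective $\Q$-divisor.
\end{lem}

\begin{proof}
For the first kind this is \cite[Lemmas~2.5 and~2.6]{AD}, the first of which comes from \cite{Do}. For $i\notin J$ the formulas above show that $\alpha_i$ is effective. In the remaining cases, permuting and inverting the $u_k$ lets us suppose that $v=v_i$ is $(1,1,1)$, $(1,1,0)$ or $(1,1)$.

For interior $i$ it suffices to show that $g_i(U_j)=t_i(U_j)$ for $j\neq i$, and that $g_i(U_i)\neq U_i$. Then $g_it_i$ is a nontrivial isometry fixing $\alpha_i^\perp$ pointwise, so it is $s_i$. We identify $\gt_i(\Ut_w)$ from the orders of the $\gt_i^*u_k$ along $\Ut_w$.

Suppose $v=(1,1,1)$, so that $f_++f_-=-m_0$ on $X$. If $w$ has entries of both signs, then one of $f_\pm$ has exactly one term with a pole along $\Ut_w$. So both have simple poles there. If $w$ is a permutation of $\pm(1,1,0)$, then one of them restricts to a nonconstant monomial, so both have order $0$. Hence $\gt_i$ preserves $\Ut_w$ for $w\neq\pm v$. Along $\Ut_v$ the function $f_+$ has order $1$. If $m_0\neq0$, then $f_-$ has order $0$ there, and so do all the $\gt_i^*u_k$. Thus $\gt_i(\Ut_v)$ is not one of the twenty curves. If $m_0=0$, then
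\[
\operatorname{div}f_+=\Ut_v+\Ut_{-v}-\textstyle\sum_w\Ut_w+Z,
\]
where $w$ runs over the vectors with entries of both signs and $Z\geq0$. The pushforward of $Z$ to $S$ has class $2\alpha_i$.

Suppose $v=(1,1,0)$ or $(1,1)$, and put $r=u_1/u_2$. Then
\[
\gt_i^*u_1=\theta/u_2,\qquad\gt_i^*u_2=\theta/u_1,\qquad\text{where }\theta=\frac{m_2r+m_1}{m_1r+m_2}.
\]
On $\Ut_w$ with $w\neq\pm v$, the function $r$ is $0$, $\infty$ or nonconstant, so $\theta$ has order $0$. Hence $\gt_i$ acts on these curves by $(w_1,w_2)\mapsto(-w_2,-w_1)$, which induces $t_i$. On $\Ut_v$ the equation of the surface shows that $f_-$ restricts to the nonconstant function $-m_0-m_3(u_3+u_3^{-1})$ or $z^2-m_0$. So $m_2r+m_1=u_1f_-$ has a simple zero there.

If $m_1^2\neq m_2^2$, then $\theta$ has a simple zero along $\Ut_v$, and again all the $\gt_i^*u_k$ have order $0$. If $m_1^2=m_2^2$, then applying $\sigma$ shows that $m_2r+m_1$ also vanishes along $\Ut_{-v}$. Its polar divisor is $\sum_{w_2>w_1}(w_2-w_1)\Ut_w$, whose pushforward is $2\alpha_i+2U_i$. So the zeros other than $\Ut_v+\Ut_{-v}$ push forward to an effective divisor of class $2\alpha_i$.
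\end{proof}

Let $A$ be the group of automorphisms of $S$ that permute the ten $U_i$.

\begin{lem}\label{LemFinite}
If an isomorphism $S'\to S$ between surfaces of the same kind sends the $U_i'$ to the $U_i$ in some order, then the two cubic surfaces are projectively equivalent. The group $A$ is as follows.
\begin{enumerate}
\item For the first kind, $A=A(\lambda)$, acting by permuting the $y_a$.
\item For the second kind, let $Y\subset\frakS_3$ be the stabilizer of $(m_1^2,m_2^2,m_3^2)$ if $m_0\neq0$, and of $(m_1^2:m_2^2:m_3^2)$ if $m_0=0$. Let $\tilde Y$ be its preimage under $\frakS_4\to\frakS_3$. If $m_0\neq0$, then $A=\tilde Y$, acting naturally on the subscripts. If $m_0=0$, then $A=\tilde Y\times\Z/2$.
\item For the third kind, $A$ is the group of substitutions \eqref{EqMonomial} below, modulo $\sigma$. If $m_0\neq0$, it has order $8$ when $m_1^2=m_2^2$ and $4$ otherwise. If $m_0=0$, it has order $16$ when $m_1^4=m_2^4$ and $8$ otherwise.
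\end{enumerate}
In all cases $hg_ih^{-1}=g_{h(i)}$ for $h\in A$ and interior $i$.
\end{lem}

\begin{proof}
Lift the isomorphism to $h:X'\to X$. For the first kind, it induces an element $\tau$ of the automorphism group $\frakS_5$ of the Petersen graph. The graph of the twenty curves is connected and bipartite. So after composing with $\sigma$ we may suppose that $h$ acts by $\tau$ on both the $L_{ab}$ and the $E_{ab}$. Comparing divisors shows that $h^*(y_{\tau a}/y_{\tau b})$ is a constant multiple of $y_a/y_b$. The constants are $1$, because each Hessian spans the hyperplane $\sum y_a=0$. The quartic equations then show that $\tau$ carries $\lambda'$ to a multiple of $\lambda$.

For the other kinds, every symmetry of the graph of the twenty curves comes from a signed permutation of the entries of $w$. Comparing divisors gives $h^*u_k=d_ku_{\tau k}^{\pm1}$, and $d_k=\pm1$ because $h$ commutes with $\sigma$. Now $h^*f$ and $f'$ define the same reduced hypersurface of the torus and have the same Newton polytope. So they are proportional, and
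\begin{equation}\label{EqMonomial}
h^*u_k=d_ku_{\tau k}^{\pm1},\qquad h^*z=\pm\sqrt\kappa\,z,\qquad\text{where }d_km_k=\kappa m'_{\tau k},\quad m_0=\kappa m_0'.
\end{equation}
Conversely, each such substitution with $d_k=\pm1$ gives an isomorphism of the required sort. Omitting its inversions gives a projective equivalence of the cubic surfaces.

Now take $S'=S$. If $m_0\neq0$ then $\kappa=1$, and if $m_0=0$ then $\tau$ determines $\kappa$ up to sign. The $d_k$ are determined by $\tau$ and $\kappa$. This gives (3) by counting. It also gives (2), since the signed permutations of three coordinates form $\frakS_4$ modulo $\pm1$. When $m_0=0$ in (2) we have $\kappa^6=1$, and the condition $\kappa^3=1$ defines a complement to the central involution $u\mapsto-u$. The last assertion follows from the definition of the $g_i$.
\end{proof}

\section{The nef cone}\label{SecNef}

Let $G_0\subset\Aut(S)$ be generated by the $g_i$ with $i$ interior, and put
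\[
P=\{x\in\Lambda_\R\mid x\cdot U_i\geq0\text{ and }x\cdot\alpha_i\geq0\text{ for all }i\}.
\]
By \eqref{EqDual}, every $x\in\Lambda_\R$ satisfies
\begin{equation}\label{EqExpand}
x=\tfrac12\textstyle\sum_i(x\cdot\alpha_i)U_i.
\end{equation}
So an element of $P$ is an effective $\R$-divisor with nonnegative degree on its own components, and is therefore nef. Define
\[
\Delta=\tfrac12\textstyle\sum_i\alpha_i=\sum_i\delta_iU_i,
\]
the class with $\Delta\cdot U_i=1$ for all $i$. Its coefficients, up to symmetry, are as follows.
\begin{center}
\begin{tabular}{ccc}
kind&coefficients&$\Delta^2=\sum\delta_i$\\
\hline
first&$\delta_{ab}=1$&$10$\\
second&$\delta_a=5/2,\ \delta_{ab}=2$&$22$\\
third&$\delta_\pm=4,\ \delta_0=9,\ \delta_1=15/2,\ \delta_2=7$&$70$
\end{tabular}
\end{center}
Since $\Delta\cdot\alpha_i=2\delta_i>0$, the class $\Delta$ lies in the interior of $P$.

For the first kind the next theorem is essentially \cite[Theorem~3.2]{AD}. We use the degree reduction found there and in \cite{MO}.

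\begin{thm}\label{ThmNef}
Every rational nef class in $\Lambda_\R$ is $G_0$-equivalent to an element of $P$. So the nef classes in $\Lambda_\R$ form the closure of $\bigcup_{g\in G_0}g(P)$.
\end{thm}

\begin{proof}
Let $x$ be such a class. The numbers $g(x)\cdot\Delta$ with $g\in G_0$ are nonnegative and have bounded denominators. So we may suppose that $x\cdot\Delta$ is the least of them. For interior $i$, Lemma~\ref{LemWalls} gives
\[
g_i(x)\cdot\Delta=x\cdot s_i(\Delta)=x\cdot\Delta+2\delta_i\,(x\cdot\alpha_i),
\]
so $x\cdot\alpha_i\geq0$. The other inequalities defining $P$ hold because the $U_i$ and the exterior $\alpha_i$ are effective. For the last claim, rational points are dense in a convex cone with nonempty interior.
\end{proof}

\begin{lem}\label{LemLines}
Every $(-2)$-curve $R$ on $S$ has $\Delta\cdot R\geq1$, with equality exactly for the $U_i$.
\end{lem}

\begin{proof}
If $R$ is not one of the $U_i$, then the $R\cdot U_i$ are nonnegative integers, not all zero. So $\Delta\cdot R=\sum\delta_i\,(R\cdot U_i)\geq1$. Equality would force $S$ to be of the first kind and $R=\frac12\alpha_i$ for some $i$, contrary to $R^2=-2$.
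\end{proof}

\begin{thm}\label{ThmMinimum}
Let $x\in\Lambda_\R$ be a rational nef class with $x\cdot R\geq1$ for every $(-2)$-curve $R$. Then $x^2\geq\Delta^2$, with equality exactly when $x$ is $G_0$-equivalent to $\Delta$.
\end{thm}

\begin{proof}
By Theorem~\ref{ThmNef} we may suppose $x\in P$. Then \eqref{EqExpand} gives
\[
x^2=\tfrac12\sum_i(x\cdot\alpha_i)(x\cdot U_i)\geq\tfrac12\sum_ix\cdot\alpha_i=x\cdot\Delta=\sum_i\delta_i\,(x\cdot U_i)\geq\sum_i\delta_i=\Delta^2.
\]
Equality forces $x\cdot U_i=1$ for all $i$, so that $x=\Delta$.
\end{proof}

\section{Automorphism groups}\label{SecAuts}

We will use two theorems of Tits; see \cite[Appendix~D and Theorem~3.4.2]{Da}. By \eqref{EqProducts}, the $s_i$ with $i\in J$ generate a Coxeter group $W$, in which $s_is_j$ has order $2$, $3$ or $\infty$ according as $\alpha_i\cdot\alpha_j$ is $0$, $1$ or $2$.
\begin{enumerate}
\item[(T1)] If $x$ and $w(x)$ both lie in the closed fundamental chamber of a Coxeter group, then $w$ is a product of simple reflections that fix $x$.
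\item[(T2)] A word representing the identity of $W$ can be reduced to the empty word by deleting subwords $s_is_i$ and applying braid moves. Here the braid moves are $s_is_j\to s_js_i$ when $\alpha_i\cdot\alpha_j=0$, and $s_is_js_i\to s_js_is_j$ when $\alpha_i\cdot\alpha_j=1$.
\end{enumerate}

\begin{thm}\label{ThmMain}
Let $S$ be any Enriques or Coble surface of Hessian type. Then
\[
\Aut(S)=G_0\rtimes A,
\]
where $A$ is the finite group of Lemma~\ref{LemFinite}. The group $G_0$ is presented on the $g_i$, with $i$ interior, by the relations $g_i^2=1$ and those of the following in which all indices are interior:
\begin{align}
g_{ab}g_{ac}g_{bc}&=g_{bc}g_{ac}g_{ab}&&\text{(first and second kinds)},\label{R1}\\
g_{ab}g_{cd}&=g_{cd}g_{ab}&&\text{(first kind)},\label{R2}\\
g_{ab}g_b&=g_ag_{ab}&&\text{(second kind)}.\label{R3}
\end{align}
\end{thm}

\begin{proof}
Let $h\in\Aut(S)$. By Lemma~\ref{LemLines}, the class $h(\Delta)$ satisfies the hypothesis of Theorem~\ref{ThmMinimum}, and its square is $\Delta^2$. So $gh$ fixes $\Delta$ for some $g\in G_0$. By Lemma~\ref{LemLines} again, $gh\in A$. Hence $\Aut(S)=G_0A$, and $G_0$ is normal by Lemma~\ref{LemFinite}.

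Next we verify the relations. On $\Lambda_\R$ we have
\begin{equation}\label{EqRewrite}
g_{i_1}\cdots g_{i_n}=s_{j_1}\cdots s_{j_n}\;t_{i_1}\cdots t_{i_n},\qquad j_k=t_{i_1}\cdots t_{i_{k-1}}(i_k).
\end{equation}
Call $s_{j_1}\cdots s_{j_n}$ the \emph{$s$-word} of the word on the left, and note that it determines that word. In this notation \eqref{R1}--\eqref{R3} become
\begin{equation}\label{EqBraid}
\begin{gathered}
s_{ab}s_{bc}s_{ab}\,t_{ac}=s_{bc}s_{ab}s_{bc}\,t_{ac},\\
s_{ab}s_{cd}\,t_{ab}t_{cd}=s_{cd}s_{ab}\,t_{ab}t_{cd},\qquad
s_{ab}s_a\,t_{ab}=s_as_{ab}\,t_{ab}.
\end{gathered}
\end{equation}
These hold by \eqref{EqProducts}. An automorphism acting trivially on $\Lambda_\R$ lies in $A$. So by Lemma~\ref{LemFinite} the action on $\Lambda_\R$ is faithful for the first kind, and for the second kind with $m_0\neq0$.

Only \eqref{R1} for the second kind with $m_0=0$ remains to be checked. The maps $\gt_{ab}$ of \eqref{EqInvolution} are birational involutions of the torus. They do not depend on $m_0$, and they restrict to birational involutions of every level surface of $f$. The map $(\gt_{ab}\gt_{ac}\gt_{bc})^2$ restricts to $1$ or $\sigma$ on each level with $m_0\neq0$. So it is $1$ or $\sigma$ on the torus, and hence on the remaining level too.

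Finally, suppose that a word in the interior $g_i$ represents an element of $A$. We show that the relations reduce it to the empty word. This proves both the presentation and $G_0\cap A=1$.

The group $A$ and all the $t_i$ fix $\Delta$. So the $s$-word fixes $\Delta$, and by (T1) it represents the identity of $W$. By (T2) it suffices to realize each deletion or braid move in the $s$-word by one of our relations. By \eqref{EqRewrite}, the letters in positions $k,\dots,l$ of the $s$-word are the image of the $s$-word of $g_{i_k}\cdots g_{i_l}$ under a symmetry of the dual graph. So a repeated letter comes from a subword $g_ig_i$. Likewise, since \eqref{EqBraid} lists all the braid moves, one side of a braid move comes from one side of \eqref{R1}, \eqref{R2} or \eqref{R3}.

If one side of such a relation has only interior indices, then so does the other. (For \eqref{R3}, recall that $0,1,2,3$ are all interior or all exterior.) The two sides of each relation have the same product of $t$'s. So applying the relation performs the desired move and leaves the rest of the $s$-word unchanged.
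\end{proof}

\begin{corollary}\label{CorSylvester}
For a Sylvester nondegenerate cubic surface with parameters $\lambda$,
\[
\Aut(S)=G(\lambda)\rtimes A(\lambda).
\]
The ten projection involutions generate $\Aut(S)$, unless $\lambda$ is $(1,\zeta,\zeta^2,\zeta^3,\zeta^4)$ up to order and scale, with $\zeta$ of order $5$. In that case $S$ is a Coble surface and they generate a normal subgroup of index $5$.
\end{corollary}

\begin{proof}
The first claim restates Theorem~\ref{ThmMain}. When $\lambda_a=\lambda_b$, the projection involution from $P_{ab}$ is the transposition $y_a\leftrightarrow y_b$ \cite[Lemma~2.6]{AD}. These transpositions generate the stabilizer of the vector $\lambda$. Suppose a permutation multiplies $\lambda$ by a scalar of order $n>1$. Then all its cycles have length divisible by $n$, so $n=5$ and $\lambda$ is as stated. In that case all ten indices are interior and $A(\lambda)=\Z/5$. The point with $y_a=\zeta^{2a}$ lies on $H$ and is fixed by $\sigma$, so $S$ is a Coble surface.
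\end{proof}

\begin{corollary}\label{CorTorelli}
Two non-cyclic cubic surfaces with at most ordinary nodes are projectively equivalent if and only if their Enriques or Coble surfaces are isomorphic.
\end{corollary}

\begin{proof}
The construction of $S$ is intrinsic, which gives one direction. Given an isomorphism $h:S'\to S$, apply Theorem~\ref{ThmMinimum} to $h(\Delta')$ and to $h^{-1}(\Delta)$. This gives $\Delta'^2=\Delta^2$, so the surfaces are of the same kind. After composing with an element of $G_0$ we have $h(\Delta')=\Delta$. Now use Lemmas~\ref{LemLines} and~\ref{LemFinite}.
\end{proof}

\begin{remark}\label{RkEarlier}
Besides the cases in \cite{AD,Sh,BS}, the following were known. Enriques and Coble surfaces with finite automorphism group were classified over $\bbC$ by Kondo \cite{K1,K2}; ours are the ones with no interior index. The Enriques surfaces of the third kind are those of Barth and Peters \cite{BP}, and their automorphism groups are determined in \cite{BP,MMV}.

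The twenty classes $U_i,\alpha_i$ of the second kind form Kondo's diagram of type~V. Mukai and Ohashi \cite{MO} used this diagram to obtain $(\Z/2)^{*4}\rtimes\frakS_4$ for a one-parameter family. This is the group that Theorem~\ref{ThmMain} gives when $m_1^2=m_2^2=m_3^2$ and $m_0\neq0$.

For distinct $\lambda_a$, the group $G(\lambda)$ is Manturov's free braid group $G_5^2$. The rewriting \eqref{EqRewrite} is the one he used to relate the groups $G_n^2$ to Coxeter groups \cite{Ma}. Swartworth also worked in $W\rtimes\frakS_5$, for the parameters $(1,1,1,1,t)$; see \cite[Remark~4.5]{AD}.
\end{remark}

\section{Models of $\Aut(S)$ in $\PGL_2(\bbC)$}\label{SecBoundary}

In this section $\Bbbk=\bbC$ and $\nu=1$. The boundary $C$ is then the conic $q=0$ defined by the tangent cone at the node fixed by $\sigma$. We study the restriction map
\[
\rho:\Aut(S)\to\Aut(C)=\PO(q)\cong\PGL_2(\bbC).
\]
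A substitution that is regular at the node and fixes it acts on $C$ by its derivative. We write $q(\cdot,\cdot)$ for the bilinear form with $q(p,p)=q(p)$, and $r_v$ for the reflection in $v$ with respect to $q$.

Consider the surfaces of the second kind with
\begin{equation}\label{EqNodal}
m_0=-2(m_1+m_2+m_3),
\end{equation}
where no nonempty subset of $m_1,m_2,m_3$ has sum zero. The only fixed node is $u=(1,1,1)$. In the coordinates $p_k=u_k-1$ we have $q=\sum m_kp_k^2$, and $f_\pm=q(v)\pm q(v,p)$ to first order. So \eqref{EqInvolution} gives $\rho(g_i)=r_{v_i}$. The inversion of $u_k$ acts by negating $p_k$. By Corollary~\ref{CorTorelli} and its proof, these surfaces have two moduli.

Suppose first that $m_1/m_3$ and $m_2/m_3$ are algebraically independent over $\Q$. After scaling we may suppose that $m_1,m_2,m_3$ are. Then all ten indices are interior, and $A\cong(\Z/2)^2$ is generated by the inversions. Let $\Gamma\subset\Aut(S)$ be generated by $A$ and the six $g_{ab}$. The matrices above for these generators have entries in $\Q[m_1,m_2,m_3]$ with the three sums $m_k+m_l$ inverted. So we may specialize them at
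\[
(m_1,m_2,m_3)=(1,\omega,\omega^2),\qquad\omega=e^{2\pi i/3}.
\]
This gives a form $q_0$ and a homomorphism $\rho_0:\Gamma\to\PO(q_0)$. Note that $q_0(v_a)=0$ for $a=0,\dots,3$.

\begin{lem}\label{LemCube}
The map $\rho_0$ is injective. If $\rho_0(\gamma)$ fixes the point $[v_0]$, then $\gamma$ commutes with $g_0$.
\end{lem}

\begin{proof}
Regard the conic $q_0=0$ as the boundary of hyperbolic $3$-space. Let $w_a$ be obtained from $v_a$ by dividing its entries by $1,\omega,\omega^2$ respectively. Then $q_0(w_a)=0$, and $q_0(w_a,p)$ is the Euclidean product of $v_a$ and $p$.

The sign changes and cyclic permutations of the coordinates act on the conic as a tetrahedral rotation group. The $[v_a]$ and the $[w_a]$ are its two orbits of size $4$, and $[v_a]$ and $[w_a]$ have the same stabilizer. So these eight points are the vertices of a regular ideal cube, with $[w_a]$ opposite $[v_a]$. Label by $ab$ the face with vertices $[v_a],[w_c],[v_b],[w_d]$.

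The dihedral angles of this cube are $\pi/3$. By Poincar\'e's polyhedron theorem (see \cite{Vi}) and \eqref{EqProducts}, its reflection group is isomorphic to the subgroup $W'\subset W$ generated by the six $s_{ab}$. So $W'\rtimes\frakS_4$ acts faithfully on hyperbolic space, with $s_{ab}$ the reflection across the face $ab$, and $\frakS_4$ the symmetries of the cube that permute the subscripts.

The faithful action on $\Lambda_\R$ embeds $\Gamma$ in $W'\rtimes\frakS_4$. We claim that the resulting action of $\Gamma$ on hyperbolic space is $\rho_0$. The element $g_{ab}=s_{ab}t_{ab}$ acts as the half-turn fixing $[w_c]$ and $[w_d]$. So does $r_{v_{ab}}$, because $q_0(w_c,v_{ab})=q_0(w_d,v_{ab})=0$. Each element of $A$ acts in both cases by a rotation, with the same effect on the four $[v_a]$. This proves the claim, and the injectivity follows.

Now suppose $\gamma=w\tau$ fixes $[v_0]$, where $w\in W'$ and $\tau\in\frakS_4$. The ideal vertices are represented by vectors in the closed cone over the cube. So (T1) shows that $\tau$ fixes the subscript $0$ and $w\in\langle s_{01},s_{02},s_{03}\rangle$. By \eqref{EqProducts}, $\gamma$ fixes $\alpha_0$. Hence it commutes with $g_0$, which acts on $\Lambda_\R$ as $s_0$.
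\end{proof}

\begin{thm}\label{ThmFaithful}
Let $S$ be the Coble surface of the second kind with parameters \eqref{EqNodal}. If $m_1/m_3$ and $m_2/m_3$ are algebraically independent over $\Q$, then $\Aut(S)\to\Aut(C)$ is injective.
\end{thm}

\begin{proof}
Since $A$ permutes $g_0,\dots,g_3$ transitively, $\Aut(S)$ is generated by $\Gamma$ and $g_0$. Write a nontrivial element as
\[
h=\gamma_0\,g_0\,\gamma_1\cdots g_0\,\gamma_n\qquad(\gamma_k\in\Gamma)
\]
with $n$ minimal. If $n=0$, then $\rho_0(h)\neq1$ by Lemma~\ref{LemCube}, so $\rho(h)\neq1$.

Suppose $n>0$. By minimality, $\gamma_k$ does not commute with $g_0$ for $0<k<n$. So $\rho_0(\gamma_k)$ moves $[v_0]$. Distinct points of a smooth conic are not orthogonal, so $q_0(v_0,M_kv_0)\neq0$, where $M_k$ is the specialized matrix of $\gamma_k$.

Represent $\rho(g_0)$ by $q(v_0)r_{v_0}$, whose entries are polynomials in the $m_k$. It specializes to the rank one map $N:p\mapsto-2q_0(v_0,p)v_0$. Since $NM_kN=-2q_0(v_0,M_kv_0)N$, the product $M_0NM_1\cdots NM_n$ has rank one. It is the specialization of a matrix representing $\rho(h)$, so that matrix is not scalar.
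\end{proof}

For some more symmetric surfaces the image of $\rho$ is discrete. In the next proof we use the standard description of Coxeter polygons \cite{Vi}. Unit vectors spanning $\R^{2,1}$, whose Gram matrix is indecomposable with nonpositive off-diagonal entries, are the normals of a hyperbolic polygon. If each such entry is $-\cos(\pi/n)$ or at most $-1$, then the reflections generate the corresponding Coxeter group.

\begin{thm}\label{ThmFuchsian}
In the following cases $\rho$ is injective, and its image is the reflection group of a compact hyperbolic polygon.
\begin{enumerate}
\item $S$ has parameters \eqref{EqNodal} with $(m_1,m_2,m_3)=(1,1,t)$ and $-2<t<-1$. The polygon has angles $\pi/4,\pi/2,\pi/2,\pi/2$.
\item $S$ is of the first kind with $\lambda=(9,9,9,4,4)$. The polygon has angles $\pi/2,\pi/4,\pi/6$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we give generators of $\Aut(S)$ that satisfy the Coxeter relations of the polygon and map to the reflections in its sides. Then the Coxeter group surjects onto $\Aut(S)$, and the composition with $\rho$ is injective. This suffices.

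(1) The group $A$ is dihedral of order $8$, generated by the exchange $\tau$ of $u_1,u_2$ and the inversion $\iota$ of $u_2$. They act on subscripts as $(12)$ and $(02)(13)$. The interior indices form the $A$-orbits of $0$ and $02$. So the involutions $\tau,\ \iota,\ \iota g_{02},\ g_0$ generate $\Aut(S)$. We have $(\tau\iota)^4=1$, and the other cyclically consecutive pairs commute by Lemma~\ref{LemFinite} and \eqref{R3}. The images in $\PO(q)$ are the reflections in
\[
(1,-1,0),\qquad(0,1,0),\qquad(t,0,-1),\qquad(-1,-1,-1).
\]
These have positive norms $2$, $1$, $t^2+t$, $2+t$. After normalization, the products of consecutive vectors are $-\cos\frac\pi4,0,0,0$. The other two products are $t/\sqrt{2(t^2+t)}$ and $-1/\sqrt{2+t}$, both less than $-1$.

(2) Scale $\lambda$ so that $\lambda_a=\mu_a^{-2}$, where $\mu=(2,2,2,-3,-3)$. Then $\mu$ is the only fixed node, and $q=\sum p_a^2/\mu_a$ on the tangent space $\{\sum p_a=0\}/\bbC\mu$. The projection involution $\gt_{ab}$ fixes the three coordinates other than $y_a,y_b$, and is given on those two by
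\[
(y_a,y_b)\mapsto\frac{y_a+y_b}{\mu_a^2/y_a+\mu_b^2/y_b}\Bigl(\frac{\mu_a^2}{y_a},\frac{\mu_b^2}{y_b}\Bigr).
\]
Its derivative at $\mu$ is the reflection in $e_a-e_b$.

The group $A=\frakS_3\times\frakS_2$ is generated by $(12)$ and $(01)(34)$, whose product has order $6$. It is transitive on the interior indices, so these two elements and $g_{03}$ generate $\Aut(S)$. Now $g_{03}$ commutes with $(12)$, and $\bigl(g_{03}\cdot(01)(34)\bigr)^4=(g_{03}g_{14})^2=1$. The images of $g_{03}$, $(12)$, $(01)(34)$ in $\PO(q)$ are the reflections in
\[
e_0-e_3,\qquad e_1-e_2,\qquad2e_2-e_0-e_1.
\]
These have norms $\frac16,1,3$. The first two are orthogonal, and their normalized products with the third are $-\cos\frac\pi4$ and $-\cos\frac\pi6$.
\end{proof}

\begin{remark}
Some condition on the parameters is needed in Theorem~\ref{ThmFaithful}. The element $g_0g_3$ has infinite order, but $\rho(g_0g_3)$ has finite order whenever $(m_3-m_1-m_2)/(m_1+m_2+m_3)=\cos\pi r$ with $r\in\Q\setminus\Z$. We have not determined whether $\rho$ is injective for a very general Coble surface of the first kind, and we make no claim about Coble surfaces that are not of Hessian type.
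\end{remark}

\end{document}
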